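\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}
\title{Barriers for plastic vortex creep in a glide plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the barrier for plastic creep in a glide plane of a pinned vortex
lattice, in which any number of dislocations of either sign may move, interact,
nucleate, and annihilate. For zero net Burgers vector, weak random stress, and
samples of polynomial size in the inverse driving force $F\propto j$, we prove that
the barrier equals $U_0=\pi E_D^2\ln^2(E_D/aF)/F$, up to a relative error that
vanishes with the stress variance $\Delta$. The creep exponent is therefore
$\mu=1$, with a squared logarithm, in place of the scaling estimate $\mu=2/5$ for
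neutral dislocation bundles. Rare stress fluctuations reduce the barrier to $uU_0$
with probability $\exp[-(FU_0/\Delta)(u-1-\ln u)]$, to the same accuracy in $u$.
For arbitrary stress and dislocation content, no barrier exceeds a fixed multiple
of $U_0$.
\end{abstract}
\maketitle

A pinned elastic medium responds to a small force $F$ by activated jumps over
barriers that grow without bound, $U\propto F^{-\mu}$. This picture organizes
low-temperature transport in the vortex lattice \cite{creep}, and measured values
of $\mu$ serve to identify the object that moves. In a dislocated lattice that
object may be a group of dislocations \cite{Abulafia}. Kierfeld, Nordborg, and
Vinokur \cite{KNV} derived the driving and pinning forces on a dislocation. By
scaling arguments they found $\mu=1$ for a single line in the random stress of the
Bragg glass, and $\mu=2/5$ for a bundle of lines of alternating sign in one glide
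plane. Later work included the long-range elasticity of pileups and grain
boundaries, again at the level of scaling \cite{Moretti}.

Such estimates select a family of deformations and equate the barrier with its
typical energy. The barrier itself is a minimum over {\em all} ways of moving, and
for a bundle the selection matters. The Peach-K\"ohler force pushes opposite
dislocations in opposite directions, so a neutral bundle gains nothing by moving as
a whole. Its members can instead annihilate, and new loops can form. Moreover, the
competition with disorder is {\em marginal}: a loop of radius $r$ costs an energy
$r\ln r$, the random stress offers an energy of order $r$, and further logarithms
are gained by adjusting the shape \cite{Fisher}. Ding, Huang, and Maia \cite{DHM}
proved that equilibrium order survives this competition in the corresponding
two-state model. We know of no comparable control of the barriers.

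In this Letter we obtain the barrier of a glide plane without restricting the
number, the shape, or the path of the dislocations. Its typical value is the
classical nucleation energy of a circular loop in a perfect crystal \cite{HL}. What
we prove is that neither weak random stress nor any process involving many
dislocations changes this value by more than a small fraction. We also calculate
the probability of an anomalously low barrier. Earlier treatments of nucleation in
disordered media use Gaussian barrier statistics \cite{nucl}. The law found here is
not Gaussian, because the stress has to assist the loop over a whole range of radii.

We describe the glide plane by its {\em slip field} $\phi_x$, the integer number of
Burgers vectors slipped at the site $x$ of a periodic $N\times N$ lattice, with $N$
a power of two. Dislocations are the steps of $\phi$, so every bundle with zero net
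Burgers vector is a configuration of this field. With the isotropized elasticity of
Ref.~\cite{KNV} the energy has the form familiar from phase-field models \cite{KCO},
\begin{equation}
H(\phi)=E(\phi)-\sum_x(\sigma_x+F)\phi_x,\qquad
E(\phi)=\sum_{\{x,y\}}J_{xy}(\phi_x-\phi_y)^2,\qquad
J_{xy}=\frac{E_D}{2|x-y|^3}.
\label{H}
\end{equation}
A straight dislocation then costs $E_D\ln(N/a)$ per length, to leading order. We
set $E_D$ and the lattice spacing $a$ to one. The Peach-K\"ohler force $F$ is
proportional to the current \cite{KNV} and couples to the slipped area.

The pinning term follows from Eq.~(5) of Ref.~\cite{KNV}, where a dislocation
couples to a random vector potential with spectrum proportional to $k^{-3}$. By
Stokes' theorem the energy is the flux of its curl through the slipped area. The
in-plane spectrum of this flux is proportional to
$\int dk_\perp\,k_\parallel^2/k^3=2$, which is {\em white}. We thus take the
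$\sigma_x$ to be independent centered Gaussians of variance $\Delta$, conditioned on
$\sum_x\sigma_x=0$.

A path is a sequence of moves $\phi_x\to\phi_x\pm1$. Let $V(\phi)$ be the smallest
height above $H(\phi)$ that a path must reach in order to arrive at a state of lower
energy. The {\em plastic barrier} is $U=\sup_\phi V(\phi)$, the maximal stability
level of metastability theory \cite{MNOS}. We show at the end that no initial
bundle can sustain flow faster than our lower bound on $U$ allows. The natural
scales are
\begin{equation}
\ell=\ln(1/F),\qquad R=\ell/F,\qquad U_0=\pi R\ell .
\end{equation}
Fix $q>1$ and $0<\eta<1/4$, and let $F\to0$ with $N/R\to\infty$ and $N\le F^{-q}$.
We prove that there is a $\Delta_0(q,\eta)>0$ such that, for every fixed
$\Delta\le\Delta_0$,
\begin{equation}
\Prob\big(|U/U_0-1|\le\eta\big)\to1,
\label{main}
\end{equation}
and, for every fixed $u\in[2\eta,1-\eta]$,
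\begin{equation}
I(u+\eta)\le-\frac{\Delta}{\pi\ell^2}\ln\Prob(U\le uU_0)\le I(u-\eta)+o(1),
\qquad I(u)=u-1-\ln u .
\label{LD}
\end{equation}
In addition, for small $F$, {\em every} stress field of zero mean, and every
$N\ge CR$,
\begin{equation}
U\le CU_0 .
\label{ceiling}
\end{equation}
Throughout, $C$ and $c$ are positive numerical constants and $o(1)$ refers to
$F\to0$. Lengths are rounded to integers. For a square $Q$, $3Q$ is the concentric
square of three times the side. For a set $X$ we write $\one_X$ for its indicator,
$\alpha_X=|X|/\pi R^2$ for its reduced area, and $\sigma(X)=\sum_{x\in X}\sigma_x$.
The bilinear form associated with $E$ is $E(\phi,\psi)$.

We begin with the estimates that hold in any stress field. Put
$J(Y,Z)=\sum_{x\in Y,y\in Z}J_{xy}$, $P(X)=E(\one_X)=J(X,X^c)$, and
$W_\phi(X)=H(\phi+\one_X)-H(\phi)$. Expanding the squares gives, for disjoint
$A,Y,Z$,
\begin{equation}
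W_\phi(A\cup Y)+W_\phi(A\cup Z)=W_\phi(A)+W_\phi(A\cup Y\cup Z)+2J(Y,Z).
\label{id}
\end{equation}
Convexity of the square gives, for the pointwise maximum and minimum of two fields,
\begin{equation}
H(\phi\vee\omega)+H(\phi\wedge\omega)\le H(\phi)+H(\omega).
\label{sub}
\end{equation}
We shall repeatedly use the elementary sum
\begin{equation}
\sum_yJ_{xy}\min(1,|x-y|/b)\le C\ln(2b)/b .
\label{sum}
\end{equation}
It shows that $P\le Cb\ln(2b)$ for a square of side $b$, and also for the part of
that square which precedes a given site in row order. It further shows that a
randomly shifted grid of mesh $b$ cuts $X$ into pieces whose mutual couplings add
up, on average, to at most $C|X|\ln(2b)/b$. Let $X$ lie in a square of side at most
$N/2$. Choose a grid with $b\simeq|X|^{1/2}$ that obeys this bound, and list the
sites of $X$ cell by cell, in row order within each cell. Every initial part $Y$ of
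the list then satisfies
\begin{equation}
J(Y,X\setminus Y)\le C|X|^{1/2}\ln(2|X|).
\label{order}
\end{equation}

It follows that a favorable slip event of small area has a small barrier:
\begin{equation}
W_\phi(X)<0\quad\Longrightarrow\quad V(\phi)\le C|X|^{1/2}\ln(2|X|).
\label{small}
\end{equation}
Indeed, replace $X$ by a subset that minimizes $W_\phi$. Then
$W_\phi(X\setminus Y)\ge W_\phi(X)$, and (\ref{id}) gives
$W_\phi(Y)\le2J(Y,X\setminus Y)$. It remains to add the sites in the order of
(\ref{order}). Now average $W_\phi(Q)$ over all translates of a square $Q$ of side
$b$. The terms $2E(\phi,\one_Q)$ and $\sigma(Q)$ average to zero, leaving
$P(Q)-Fb^2$. This is negative when $b$ is a large enough multiple of $R$, so
(\ref{small}) proves (\ref{ceiling}). The argument is unchanged if the boundary
conditions enforce a net Burgers vector. Hence $\mu\le1$ for pileups as well.

Next we study the undriven plane, with energy $H_0=H|_{F=0}$. A Gaussian stress
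creates small loops at a positive density, and their total energy far exceeds
$U_0$. They must therefore be separated from the large dislocations before any
energies are compared. We claim the following. Given $\varepsilon>0$ and $q$, and
for $\Delta$ small enough, there is a set $\cG=-\cG$ of stress fields with
$\Prob(\cG)\to1$ such that, for $\sigma\in\cG$, {\em every} slip field splits into
integer fields, $\phi=k+\xi$, with
\begin{equation}
H_0(\phi)-H_0(\xi)\ge(1-2\varepsilon)E(k),\qquad
\sum_{x\in Q}|\xi_x|\le\varepsilon|Q|
\ \text{ for all squares $Q$ of side}\ge R .
\label{split}
\end{equation}
The construction erases isolated islands scale by scale, an idea taken from
Refs.~\cite{FS}. The coarse-grained union bound follows Refs.~\cite{FFS,DHM} in
spirit. We give the argument in full, since we need it for unbounded integer fields
and with a coefficient close to one.

Call a nearest-neighbor bond with $\phi_x\ne\phi_y$ a {\em segment}, of length
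$|\phi_x-\phi_y|$, and measure distances between segments in the maximum norm. Fix a
large power of two $M$ and set
\[
d_p=M4^p,\qquad t_p=M8^p,\qquad 1\le p\le p_*=\lfloor\tfrac16\log_2R\rfloor .
\]
At stage $p$, group the surviving segments into clusters by joining any two within
distance $d_p$, and erase every cluster of total length at most $2^p$. Such a
cluster is a sum of simple loops too short to wind around the plane. It is removed
by subtracting an integer field of absolute sum at most $4^p$, supported within
distance $2^p$ of the cluster. Let $\xi^{(p)}$ be the field subtracted at stage $p$,
and put $\xi=\sum_p\xi^{(p)}$ and $k=\phi-\xi$.

A square of side $d_p/4$ meets the support of at most one cluster erased at stage
$p$. The mean of $|\xi^{(p)}|$ on any square at least that large is thus at most
$C4^p/d_p^2=CM^{-2}4^{-p}$. Summing over $p$ gives the second part of (\ref{split})
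for large $M$. To bound the interaction between $k$ and $\xi$, let
$\chi_x=\sum_yJ_{xy}|k_x-k_y|$. Since $k$ is integer, $\sum_x\chi_x\le2E(k)$. Tile
the plane by squares of side $d_p/4$. If a tile contains a site with
$\xi^{(p)}_x\neq0$, then $k$ is constant within distance $d_p/2$ of that site, so
$\chi$ varies by at most a constant factor over the tile. Hence
\begin{equation}
2|E(k,\xi)|\le2\sum_p\sum_x|\xi^{(p)}_x|\chi_x
\le CM^{-2}\sum_p4^{-p}\sum_x\chi_x\le\varepsilon E(k)
\label{cross}
\end{equation}
for large $M$. Because $H_0(\phi)-H_0(\xi)=E(k)+2E(k,\xi)-\sum_x\sigma_xk_x$, only
the stress term is left to estimate.

A cluster that survives one stage is later kept or erased as a whole. The field $k$
is therefore {\em coarse}: for each $p\le p_*$, all its clusters at joining distance
$d_p$ are longer than $2^p$. We define $\cG$ by the requirement
\begin{equation}
\Big|\sum_x\sigma_xk_x\Big|\le\varepsilon E(k)\quad\text{for all coarse }k .
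\label{good}
\end{equation}
Constant fields satisfy it trivially. Any other coarse field has total segment
length $\cL>2^{p_*}$, and $\cL\le2E(k)$. Each of its segments has a length greater
than $2^p$ within distance $2^pd_p=t_p$. Consequently at most $9\cL2^{-p}$ dyadic
squares of side $t_p$ contain segments; we call them occupied. The occupied squares
can be specified by choosing those of side $t_{p_*}$ and then, level by level, a
subset of the 64 children of each. For given $\cL$ and $p\le p_*/2$, the number of
possible families of occupied squares of side $t_p$ is thus at most
\begin{equation}
\exp\Big(C\cL2^{-p_*}\ln N+C\cL\sum_{p'>p}2^{-p'}\Big)\le\exp(C\cL2^{-p}).
\label{entropy}
\end{equation}

Expand $\sigma$ in the orthonormal Haar basis. Each dyadic square $B$ of side $2^l$,
$l\ge1$, carries three independent Gaussian coefficients of variance $\Delta$. Let
$\zeta_B$ be their Euclidean norm. The contribution of $B$ to $\sum_x\sigma_xk_x$ is
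at most $\sqrt3\,\zeta_B2^{-l}\sum_{x\in B}|k_x-\bar k_B|$, where $\bar k_B$ is the
mean of $k$ on $B$. For a dyadic square $B'$ of side $2^i$ and $r=1,2$, put
\[
e_r(B')=8^{-i}\sum_{x\in B',\,y\in3B'}|k_x-k_y|^r .
\]
Then $e_1\le e_2$, $e_1^2\le9\cdot2^ie_2$, and the sum of $e_2$ over all dyadic
squares is at most $CE(k)$. Moreover
$\sum_{x\in B'}|k_x-\bar k_{B'}|\le2^ie_1(B')$, and the means on $B'$ and on a
neighboring square of equal size differ by at most $2^{-i}e_1(B')$. The $L^1$
Poincar\'e inequality on the grid of these means gives, for each $i\le l$,
\[
2^{-l}\sum_{x\in B}|k_x-\bar k_B|\le C\sum_{B'\subset B,\ \text{side }2^i}e_1(B').
\]
We {\em average} this bound over $l/2\le i\le l$, so that a large stress at one scale
is charged to the elastic energy at many smaller scales. The result is
\begin{equation}
\Big|\sum_x\sigma_xk_x\Big|\le C\sum_{B'}\bar\zeta_{B'}e_1(B'),\qquad
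\bar\zeta_{B'}=\frac1i\sum_{B\supseteq B',\ \text{side}\le4^i}\zeta_B ,
\label{charge}
\end{equation}
where $i\ge1$. Since $\bar\zeta^2\le(2/i)\sum\zeta_B^2$, with at most $i+1$
independent terms, the disorder average obeys
$\langle\exp(i\bar\zeta^2/8\Delta)\rangle\le8^i$.

Fix a small $\theta$ and call $B'$ {\em bad} if $\bar\zeta_{B'}>\theta$. For a square
that is not bad, $\bar\zeta e_1\le\theta e_2$. For a bad one,
$\bar\zeta e_1\le\theta e_2+(9/4\theta)2^i\bar\zeta^2$, and the last term is needed
only if $3B'$ contains a segment. A square is bad with probability at most
$8^ie^{-i\theta^2/8\Delta}$. As $N\le F^{-q}$, for small $\Delta$ there is, with
probability tending to one, no bad square with $i>p_*/8$.

For $i\le p_*/8$ set $p=4i$. For each dyadic square $Q$ of side $4^i$, let
$\Theta_Q$ be the largest $\bar\zeta^2$ among its bad subsquares of side $2^i$, or
zero if there are none. The $\Theta_Q$ are independent, and for $\Delta$ small
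enough, given $M$ and $\theta$,
\[
\langle e^{i\Theta_Q/16\Delta}\rangle\le1+32^ie^{-i\theta^2/16\Delta}\le1+t_p^{-2}.
\]
The relevant squares $Q$ lie in the occupied squares of side $t_p$ or in their
neighbors, so there are at most $81\cL2^{-p}t_p^2$ of them. By Markov's inequality
and (\ref{entropy}), their sum obeys $\sum_Q\Theta_Q\le C\Delta\cL2^{-p}$ for all
families at once, except with probability $\exp(-\cL2^{-p})$. These probabilities,
summed over $i\le p_*/8$ and $\cL>2^{p_*}$, tend to zero. Each $Q$ has $4^i$
subsquares, so scale $i$ contributes at most $8^i\sum_Q\Theta_Q\le C\Delta\cL2^{-i}$
to the sum of $2^i\bar\zeta^2$. Thus (\ref{charge}) is at most
$C(\theta+\Delta/\theta)E(k)$. Choosing first $\theta$ and then $\Delta$ small gives
$\Prob(\cG)\to1$ and completes the proof of (\ref{split}).

From now on $\sigma\in\cG$. Let $\phi^0$ be a ground state of $H_0$. By
(\ref{split}) its coarse part is constant, and we take this constant to be zero. The
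costs $W_0^\pm(X)=H_0(\phi^0\pm\one_X)-H_0(\phi^0)$ are nonnegative, and
$W_0^+(X)+W_0^-(X)=2P(X)$. Given $\lambda\ge6$ and $\gamma>0$, we show that for small
$\varepsilon$ and $F$, and for any $X$ inside a square of side $\lambda R$,
\begin{equation}
W_0^\pm(X)\ge U_0(2\sqrt{\alpha_X}-\gamma),\qquad
W_0^+(X)\le U_0(2\sqrt{\alpha_X}+2\gamma)\ \text{ if $X$ is a disk}.
\label{profile}
\end{equation}

We first need the isoperimetric inequality
\begin{equation}
P(A)\ge U_0\big(2\sqrt{\alpha_A}-o(1)\big),\quad\text{with equality for disks},
\label{iso}
\end{equation}
for sets $A$ inside a square of side $3\lambda R$. Write
$P(A)=\sum_rJ_{0r}|A\setminus(A+r)|$ and replace the sites by unit cells. The area
$|A\setminus(A+r)|$ at real $r$ is then the bilinear interpolation of its lattice
values. Hence $(1+C/\ell)P(A)$ dominates the integral of this area against the
radially nonincreasing kernel $\frac12\max(|r|,\ell)^{-3}$, cut off at $|r|=R$. By
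the Riesz rearrangement inequality \cite{LL}, a disk minimizes that integral at
fixed area. For a disk of radius $\rho\ge R/\ell$ the integral is
$2\pi\rho\ell(1-o(1))$, while for smaller areas (\ref{iso}) is trivial. Conversely,
a lattice disk has $|A\setminus(A+r)|\le\min(|A|,2\rho|r|+C\rho+C)$, which gives
$P\le2\pi\rho\ell+o(U_0)$.

Now let $X$ lie in a square $Q$ of side $D=\lambda R$, and apply (\ref{split}) to
$\phi^0\pm\one_X$. Since $H_0(\xi)\ge H_0(\phi^0)$, we have
$W_0^\pm(X)\ge(1-2\varepsilon)P(K)$, where $K=\{\pm k\ge1\}$. The sets $K$ and $X$
differ only where $\phi^0$ or $\xi$ is nonzero, that is, on a fraction at most
$2\varepsilon$ of any square of side at least $R$. Intersect $K$ with a concentric
square $Q'$ whose side is chosen at random between $D$ and $3D$. Then
\[
P(K\cap Q')\le P(K)+J(K\cap Q',K\setminus Q').
\]
In the last term the outer site belongs to $K\setminus X$. By (\ref{sum}), outer
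sites in $5Q$ contribute on average at most $C\varepsilon D\ell$, and the others at
most $CD$. As $|K\cap Q'|\ge|X|-2\varepsilon D^2$, Eq.~(\ref{iso}) gives the first
part of (\ref{profile}) with an error $C\lambda\sqrt\varepsilon+o(1)\le\gamma$. The
second part follows from $W_0^+=2P-W_0^-$.

We now switch on the drive. To treat typical and rare samples together, we take the
stress to be $\sigma+h$, with $\sigma\in\cG$ and $h$ of zero mean. The field
$\phi^0$ remains the ground state for $\sigma$ alone, and we abbreviate
\[
f(X)=H(\phi^0+\one_X)-H(\phi^0)=W_0^+(X)-F|X|-h(X).
\]
For the upper bound on $U$, fix $u\in[\eta,1]$ and define $G_u$ by
\begin{equation}
G_u(0)=0,\qquad
G_u'(\alpha)=\frac1{\max(\sqrt\alpha,u)}-1\ \ (\alpha\le1),\qquad
G_u'(\alpha)=0\ \ (\alpha>1).
\label{Gu}
\end{equation}
Choose $h_x=FG_u'(|x|^2/R^2)-\bar h$, where the constant $\bar h=o(F)$ makes the mean
vanish. For $u=1$ this is $h=0$. We claim that
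\begin{equation}
U\le(u+\eta)U_0 .
\label{upper}
\end{equation}
The function $g(\alpha)=2\sqrt\alpha-\alpha-G_u(\alpha)$ rises from $0$ to $u$,
equals $u$ on $[u^2,1]$, and then decreases. On $[0,10]$ it obeys
$|g(\alpha)-g(\alpha')|\le C|\alpha-\alpha'|^{1/2}$. Let $\cD_z$ be the disk of radius
$3R$ about $z$. Since $h$ is radially nonincreasing, (\ref{profile}) gives
$f(X)\ge U_0[g(\alpha_X)-2\gamma]$ for all $X\subset\cD_0$, and
$f(X)\le U_0[g(\alpha_X)+3\gamma]$ for the disks in $\cD_0$ centered at the origin.
We take $\gamma\ll\eta^2$ and $\delta=13\gamma$.

Suppose that some state has $V(\phi)>(u+\eta)U_0$. After adding an integer constant
we have $\phi\ge\phi^0$, and $S=\{\phi>\phi^0\}$ is not the whole plane. Applying
(\ref{sub}) to $\phi$ and $\phi^0+\one_A$ gives, for every $A$,
\begin{equation}
W_\phi(A\setminus S)\le f(A)-f(A\cap S).
\label{compare}
\end{equation}
Let $m(z)$ be the reduced area of $\cD_z\setminus S$. By (\ref{profile}),
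(\ref{compare}), and $F+h\ge F-o(F)$,
\begin{equation}
W_\phi(\cD_z\setminus S)\le U_0\big[6-2\sqrt{9-m}-m+3\gamma+o(1)\big]
\le U_0(4\gamma-m/3),
\label{fill}
\end{equation}
which is negative for $m\ge\delta$. Three steps now lead to a contradiction.

(i) We have $m(0)<\delta$. Otherwise grow $A$ from the empty set to $\cD_0$ through
concentric disks whose reduced areas differ by at most $\delta$, filling each
annulus in the order of (\ref{order}). Let $A=\cD\cup Y$ lie between consecutive
disks $\cD$ and $\cD'=\cD\cup Y\cup Z$. Then (\ref{id}) gives
\[
f(A)=f(\cD)+f(\cD')-f(\cD\cup Z)+2J(Y,Z)\le U_0[g(\alpha_A)+C\sqrt\delta].
\]
Since $g(\alpha)-g(\alpha')\le u$ for $\alpha'\le\alpha$, Eq.~(\ref{compare}) shows
that the path $\phi+\one_{A\setminus S}$ never rises by more than
$(u+C\sqrt\delta)U_0$. By (\ref{fill}) it ends below $H(\phi)$, contrary to our
assumption.

(ii) We have $m(z)<\delta$ for all $z$. A value in $[\delta,2\delta]$ would give
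$V(\phi)\le C\sqrt\delta\,U_0$, by (\ref{fill}) and (\ref{small}). But $m$ changes by
only $O(1/R)$ when $z$ moves by one site, so it cannot cross this interval.

(iii) The remaining holes can be filled. Let $Q$ be a square of side $C_1R$, with
$C_1$ a large constant, and let $X=Q\setminus S$. By (ii), $\alpha_X\le C\delta$. Use
(\ref{compare}) with $A=S\cup X$, and then (\ref{id}) for the sets $S$, $X$, and
$S^c\setminus X$. Since $W_0^+$ is nonnegative and vanishes for the whole plane, and
$F+h\ge F/2$,
\[
W_\phi(X)\le-\tfrac12F|X|+2J(X,S^c\setminus X).
\]
The sum over all translates of $Q$ is at most $|S^c|\,[2P(Q)-F|Q|/2]<0$. For one of
them (\ref{small}) therefore gives $V(\phi)\le C\sqrt\delta\,U_0$. This contradiction
proves (\ref{upper}).

For the lower bound we allow any $h$ of zero mean with
$\|h\|^2=\sum_xh_x^2\le A_0\ell^2$, where $A_0$ is a fixed constant. Let
$U_0h^*(\alpha)$ be the sum of the $\alpha\pi R^2$ largest values of $\max(h,0)$,
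interpolated linearly. The function $h^*$ is concave and nondecreasing, with
$h^*(0)=0$, and
\begin{equation}
h(X)\le U_0h^*(\alpha_X),\qquad
\int_0^\infty(h^{*\prime})^2\,d\alpha\le\frac{\|h\|^2}{\pi\ell^2}.
\label{hstar}
\end{equation}
We claim that
\begin{equation}
U\ge(u_h-\eta)U_0,\qquad
u_h=\max_{0\le\alpha\le1}\big[2\sqrt\alpha-\alpha-h^*(\alpha)\big].
\label{lower}
\end{equation}
We may assume $u_h>\eta$. Pick $\alpha$ that attains the maximum up to $o(1)$ and for
which $\nu=\alpha\pi R^2$ is an integer. Let $\cT$ be the set of states for which no
square of side $D=\lambda R$ contains more than $\nu$ sites of $S=\{\phi>\phi^0\}$.
Call a state of $\cT$ {\em critical} if some such square contains exactly $\nu$. In
$\cT$ some site has $\phi\le\phi^0$, so the mean slip is bounded above by a
sample-dependent multiple of $1+\sqrt E$. Hence only finitely many states of $\cT$
lie below any given energy, and $H$ has a minimizer $\phi^*$ in $\cT$. A path from
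$\phi^*$ to a lower state must leave $\cT$, and so must visit a critical state. It
suffices to bound the energy of the lowest critical state $\phi$.

Write $\psi=\phi-\phi^0$. For any set $X$,
\begin{equation}
H(\phi)-H(\phi-\one_X)=f(X)+2E(\psi-\one_X,\one_X).
\label{remove}
\end{equation}
The constraint does not limit the number of loops piled up inside $S$, so we bound
this first. For $n\ge2$, lowering $\phi$ by one on $S_n=\{\psi\ge n\}$ leaves $S$
unchanged, and (\ref{remove}) must be nonpositive for $X=S_n$. Most of the square of
side $4R$ about any site lies outside $S$. Therefore
\[
E(\psi-\one_{S_n},\one_{S_n})\ge(n-1)J(S_n,S^c)\ge c(n-1)|S_n|/R .
\]
Also $f(S_n)\ge-F|S_n|-\|h\|\,|S_n|^{1/2}$. Together these give
$|S_n|\le CR^2\|h\|^2/n^2$ for $n\ge C\ell$. The lower levels contribute at most
$\nu$ sites each to a square of side $D$. Thus, in every such square,
\begin{equation}
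\sum_x\max(\psi_x,0)\le C(1+A_0)R^2\ell ,
\label{pile}
\end{equation}
with $C$ independent of $\lambda$.

Let $Q$ be a square with $\nu$ sites of $S$, centered at $z$. Let $w$ be a cutoff
function, smooth on the scale $D$, with $0\le w\le1$, $w=1$ on $Q$, and $w=0$ outside
$3Q$. Put $X=S\cap\{w>t\}$ with $t$ uniform in $(0,1)$. Then $\nu\le|X|\le9\nu$ and
$\phi-\one_X\in\cT$. With $\psi'=\max(\psi-1,0)$, a comparison pair by pair gives
\[
E(\psi-\one_X,\one_X)\ge E(\psi',\one_{\{w>t\}})-J(X,S\setminus X).
\]
By (\ref{sum}), the average of $J(X,S\setminus X)$ over $t$ is at most
$C\nu\ell/D\le CU_0/\lambda$. The first term averages to
$\sum_x\psi'_x\sum_yJ_{xy}(w_x-w_y)$. Because $w$ is smooth and the kernel is even,
the inner sum is at most $CD^2(D+|x-z|)^{-3}$ in absolute value, with {\em no}
logarithm. By (\ref{pile}) the first term is then at least $-C(1+A_0)U_0/\lambda$ on
average. For some $t$ we conclude from (\ref{remove}) that
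\begin{equation}
H(\phi)-H(\phi^*)\ge f(X)-C(1+A_0)U_0/\lambda .
\label{gap}
\end{equation}

Cut $X$ by a grid of mesh $D$ into at most 16 pieces, choosing the offset so that
their mutual couplings add up to at most $CU_0/\lambda$. Each piece has a reduced
area $\alpha'\le\alpha$, so $\sqrt{\alpha'}\ge\alpha'/\sqrt\alpha$. Since
$\alpha_X\ge\alpha$, concavity gives $h^*(\alpha_X)\le(\alpha_X/\alpha)h^*(\alpha)$.
Equations (\ref{id}), (\ref{profile}), and (\ref{hstar}) now yield
\[
\frac{f(X)}{U_0}\ge\frac{\alpha_X}{\alpha}\big[2\sqrt\alpha-\alpha-h^*(\alpha)\big]
-16\gamma-\frac C\lambda\ge u_h-16\gamma-\frac C\lambda-o(1).
\]
Choose $\lambda$ large, then $\gamma$ small, then $\varepsilon$, and finally
$\Delta_0$. By (\ref{gap}), every critical state lies at least $(u_h-\eta)U_0$ above
$\phi^*$, which proves (\ref{lower}). For $h=0$ we have $u_h=1$, and (\ref{upper})
and (\ref{lower}) together give (\ref{main}).

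The same two bounds determine the optimal fluctuation. Direct integration of
(\ref{Gu}) gives
\[
\int_0^1(G_u')^2d\alpha=(1-u)^2+\int_{u^2}^1(\alpha^{-1/2}-1)^2d\alpha=2I(u).
\]
No cheaper profile lowers the barrier as much. If $u_h\le u$, then $h^*\ge G_u$ on
$[u^2,1]$. This interval carries the positive measure $-dG_u'$, and integration by
parts gives
\[
\int_0^1h^{*\prime}G_u'\,d\alpha=-\int h^*\,dG_u'\ge-\int G_u\,dG_u'=2I(u).
\]
By the Cauchy-Schwarz inequality and (\ref{hstar}), $\|h\|^2\ge2\pi\ell^2I(u)$.
Now take $A_0=2\pi I(3\eta)$ in (\ref{lower}). A sample with $U\le uU_0$ must then be
at Euclidean distance at least $r$ from $\cG$, where $r^2=2\pi\ell^2I(u+\eta)$. The
Gaussian isoperimetric inequality \cite{Borell} states that, if $\Prob(\cG)\ge1/2$,
this has probability at most $e^{-r^2/2\Delta}$. That is the first half of
(\ref{LD}).

For the second half, take the field $h$ of (\ref{upper}) with $u-\eta$ in place of
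$u$. It has $\|h\|^2\le2\pi\ell^2[I(u-\eta)+o(1)]$, and every sample in $\cG+h$ has
$U\le uU_0$. Since $\cG=-\cG$, shifting the Gaussian density and using $\cosh\ge1$
gives $\Prob(\cG+h)\ge\Prob(\cG)e^{-\|h\|^2/2\Delta}$. This completes the proof of
(\ref{LD}).

Near $u=1$ the rate is $I\simeq(1-u)^2/2$, the Gaussian law for the stress acting on
one critical loop. For smaller $u$ this underestimates the cost, since a loop helped
only up to its own critical radius meets a second barrier farther out. The optimal
stress (\ref{Gu}) is uniform for $r<uR$ and cancels the net inward force on the loop
at all radii from $uR$ to $R$. It produces the logarithmic divergence of $I(u)$.

Finally we verify that a bundle cannot flow around the barrier. Take $h=0$ and
$U_-=(1-\eta)U_0$, and let each move occur at the Metropolis rate
$\min(1,e^{-\delta H/T})$. The states of $\cT$ with energy below $H(\phi^*)+U_-$ form
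a finite set with no critical member. Every move out of this set therefore ends at an
energy of at least $H(\phi^*)+U_-$. By detailed balance, a trajectory started at
$\phi^*$ leaves it within time $t$ with probability at most $C'te^{-U_-/T}$. Since
$J_{xy}>0$, two trajectories can be coupled so that the lower one never passes the
upper one \cite{Middleton}. Any initial bundle lies below some translate
$\phi^*+n$. At each exit we may raise the upper trajectory to a new translate, higher
by a fixed integer. The long-time slip velocity thus obeys
\begin{equation}
v\le C''e^{-(1-\eta)U_0/T},
\label{velocity}
\end{equation}
where $C'$ and $C''$ depend on the sample and on $F$, but neither on $T$ nor on the
initial dislocations. In the limit $T\to0$, no neutral bundle in the model
(\ref{H}) can sustain creep with a barrier of order $F^{-2/5}$.

In conclusion, we have obtained the plastic barrier of a weakly disordered glide
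plane, with its amplitude and its lower tail, taking all dislocation processes
within the plane into account. A neutral plane creeps with
$U\propto j^{-1}\ln^2(1/j)$, and no dislocation content can give $\mu>1$. The sharp
results have limits that the bound (\ref{ceiling}) does not share. We have not
optimized $\Delta_0$, and we do not claim that the stress of a real Bragg glass lies
below it. We have not treated interactions with dislocations on other planes, which
may matter deep in the amorphous phase. For planes with a net Burgers vector we have
only the upper bound. Equation (\ref{LD}) also suggests that rare regions supply
loops cheaply once $\ln N\gg\ell^2/\Delta$, so that glide should limit the flow in
such samples. A matching lower bound in that regime remains open.

\end{document}
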